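# Noisy Boolean Formulae – the Depth Needed for Reliable Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formulae of $\epsilon$-noisy gates with an odd number $k$ of inputs compute reliably only below a critical noise $\epsilon^*(k)$, yet the known lower bounds on their depth stay finite at this point. We show that the depth of *every* reliable formula is controlled by the slope $\rho$ of the mean-field map of the noisy majority gate. A function of $n$ variables needs depth at least $\ln n/(P\ln\rho)-O(1)$, where $P$ depends only on $k$ and tends to $2$ as $k\to\infty$. An explicit formula attains this bound within a factor $1+O(1/\ln k)$ at all noise levels, and within $1+O(1/k)$ near the threshold. For every odd $k\ge3$, the depth needed for functions such as parity and majority diverges as $(\epsilon^*-\epsilon)^{-1}\ln n$.

## I. Introduction

A computing system made of unreliable parts must spend time on repairing its own signals. The study of this cost began with von Neumann [1], who showed that Boolean gates failing independently with a small probability can still compute reliably, with a constant-factor increase in depth.

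We use the following terms. (i) A *formula* is a rooted tree whose leaves are variables or constants and whose internal nodes are Boolean gates with at most $k$ inputs. (ii) Its *size* is the number of gates, and its *depth* is the largest number of gates on a path from a leaf to the root. (iii) An *$\epsilon$-noisy gate* inverts its output with probability $\epsilon$, independently of all other gates. We write $\theta=1-2\epsilon$. (iv) A formula computes a function *with error $\delta<1/2$* if it is wrong with probability at most $\delta$ on every input.

Pippenger [2] proved that a function depending on $n$ variables needs depth at least $\ln n/\ln(k\theta)-O(1)$, and Feder [3] extended this to circuits. Evans and Schulman [4] improved the bound to
$$\frac{\ln n}{\ln (k\theta^2)}-O(1).\tag{1}$$
To our knowledge this is still the best general bound, even for formulae; see [5] for a recent account. Separate work located the noise threshold of formulae for odd $k$ [6,7] and for $k=2$ [8,9]. These results leave a gap. At the threshold $k\theta^2$ is strictly greater than one, so (1) remains finite where computation becomes impossible.

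Mozeika, Saad and Raymond [10] approached the problem through random layered formulae; see also [11]. Their mean-field theory identifies the threshold with a phase transition. It also shows that relaxation in random majority formulae slows down near the transition. This describes one ensemble, and does not exclude faster formulae with other gates or other wiring.

Our aim is to show that the slowing down is unavoidable and to find its magnitude. For $k=3$, and for large odd $k$ near the threshold, we replace $k\theta^2$ in (1) by $k\theta^{p}$. Here $p>2$ is the exponent for which $k\theta^p=1$ exactly at $\epsilon^*(k)$. A construction shows that the new bound is nearly attained.

Section II recalls the mean-field map, and Section III defines the model. Section IV reduces the problem to an inequality for a single gate. Section V gives the results, and Section VI discusses what remains open. The gate inequality is proved in Appendices A–C.

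## II. Random Formulae and Amplification

Throughout, $k\ge3$ is odd and Boolean values are $\pm1$. Let $M(u)$ be the mean of the majority of $k$ independent spins of mean $u$. Then
$$M'(u)=\mu(1-u^2)^{(k-1)/2},\qquad \mu=\frac{k}{2^{k-1}}\binom{k-1}{(k-1)/2}.$$
The constant $\mu$ is the mean absolute value of a sum of $k$ fair spins. The ratio $\mu^2/k$ is less than one and decreases to $2/\pi$.

In the layered majority formulae of [10] the magnetization evolves under the map $\Phi=\theta M$. Its slope at the origin is
$$\rho=\theta\mu=1+2\mu(\epsilon^*-\epsilon),\qquad \epsilon^*=\tfrac12(1-1/\mu).$$
For $0<\epsilon<\epsilon^*$, which we assume from now on, $\Phi$ has a unique positive fixed point $m_\infty$, and it attracts $(0,1]$. We define
$$p=\frac{\ln k}{\ln\mu},\qquad\text{so that}\qquad \rho^{\,p}=k\theta^{\,p}.$$
The difference $p-2$ is positive and of order $1/\ln k$.

The map $\Phi$ is an amplifier in the sense of Valiant [12]. Boppana [13] and Dubiner and Zwick [14] bounded noiseless amplification by weighting derivatives with a potential. Unger [9] used a potential for noisy two-input gates. We borrow this idea, and supply a potential and an exponent for which the majority gate is exactly extremal.

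## III. Model

Fix an input of the formula. The inputs of any gate are then independent spins, since they come from disjoint subtrees.

Consider a gate $f:\{-1,1\}^k\to\{-1,1\}$ with independent inputs $x_j$ of means $m_j$. Put
$$y=\mathbb E f,\qquad b_j=\frac{\partial y}{\partial m_j},\qquad v_j=1-m_j^2 .$$
Then $\mathbb E[f\,(x_j-m_j)]=v_jb_j$. The noisy output has mean $\theta y\in[-\theta,\theta]$.

A bar denotes the average over $j=1,\dots,k$, and $\|s\|_P=(\overline{s^P})^{1/P}$. Terms $O(1)$ in depth bounds may depend on $k$, $\epsilon$ and $\delta$, but not on $n$.

## IV. Method

Let $\psi$ be positive and continuous on $[-\theta,\theta]$, and let $P\ge1$. We say that the *gate inequality* holds with constants $(\Lambda,P)$ if
$$\sum_{j=1}^k|b_j|\,\psi(m_j)\,s_j\le\Lambda\,\psi(\theta y)\,\|s\|_P\tag{2}$$
for all gates $f$, all $m\in[-\theta,\theta]^k$ and all $s\in[0,\infty)^k$.

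**Lemma 1.** Suppose (2) holds and $\Gamma=(\theta\Lambda)^P>1$. Let a formula compute, with error $\delta<1/2$, a function depending on $n$ variables. Then its depth is at least $\ln n/\ln\Gamma-O(1)$ and its size is $\Omega(n^{\ln k/\ln\Gamma})$.

*Proof.* Measure distances between means with the metric $|dm|/\psi(m)$, and let $\Delta$ be the diameter of $[-\theta,\theta]$. For each variable $i$, choose two inputs that differ only in $i$ and have different function values. Let $d_w(i)$ be the distance between the two output means of the gate $w$.

Suppose that variable $i$ is not a leaf of $w$. The leaves of $w$ then agree on the two inputs and can be absorbed into $f$. Unused arguments get $m_j=s_j=0$. Move each remaining mean from its first value to its second at constant speed in the metric. Integrating (2) along this path gives
$$d_w(i)^P\le\frac{\Gamma}{k}\sum_{w'}d_{w'}(i)^P,$$
where $w'$ runs over the gates feeding $w$.

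At most $k$ variables are leaves of $w$, and for these we use $d_w(i)\le\Delta$. Hence $W_w=\sum_i d_w(i)^P$ satisfies
$$W_w\le k\Delta^P+\frac{\Gamma}{k}\sum_{w'}W_{w'}.$$
At the root every $d(i)$ is at least $2(1-2\delta)/\max\psi$. It follows that
$$n\le C\sum_w(\Gamma/k)^{|w|},$$
where $|w|$ is the distance of $w$ from the root and $C$ does not depend on the formula.

At most $k^\ell$ gates have $|w|=\ell$. For depth $d$ the sum is therefore $O(\Gamma^d)$. If the size is $N$ and $\Gamma<k$, splitting the sum at $\ell=\lceil\log_kN\rceil$ bounds it by $O(N^{\ln\Gamma/\ln k})$. If $\Gamma\ge k$, the size bound follows from $n\le kN$. ∎

Bessel's inequality gives $\sum_jv_jb_j^2\le1-y^2$. By Cauchy–Schwarz, (2) thus holds with $\psi=\sqrt{1-m^2}$ and $(\Lambda,P)=(\sqrt k,2)$. This recovers (1) for formulae. The improvement comes from lowering $\Lambda$ to $\mu$.

**Proposition 2.** For a suitable $\psi$, the gate inequality holds with $\Lambda=\mu$ in each of the following cases.

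- **(A)** $k=3$, any $\theta<1$, and $P=p$.
- **(B)** $k$ is sufficiently large, $1<\rho\le k^{1/100}$, and $P=p$.
- **(C)** $k\ge3$ is any odd number, $1<\rho\le\rho_k$, and $P$ is finite. Both $P$ and $\rho_k>1$ depend only on $k$.

Each case is proved in the appendix with the same letter. The constants in (A) and (B) are optimal. At $m=0$, the majority gate with equal $s_j$ forces $\Lambda\ge\mu$. When $\Lambda=\mu$, the gate $f=x_1$ with $s=(1,0,\dots,0)$ forces $P\ge p$.

## V. Results

### A. Lower bounds

**Theorem 3.** Let $k\ge3$ be odd, $0<\epsilon<\epsilon^*(k)$ and $\delta<1/2$. Every formula that computes with error $\delta$ a function depending on $n$ variables has
$$\text{depth}\ \ge\ \frac{\ln n}{P\ln\rho}-O(1),\qquad \text{size}=\Omega\big(n^{\ln k/(P\ln\rho)}\big).$$
One may take:

1. $P=p=\ln3/\ln(3/2)$ for $k=3$, at every noise level;
2. $P=p$ for all sufficiently large $k$, whenever $\rho\le k^{1/100}$;
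3. a finite $P=P_k$, independent of the noise, for every $k$, with $P_k\le2+46/\ln k$ for large $k$.

*Proof.* Parts 1 and 2 follow from Lemma 1 and Proposition 2(A,B).

For part 3, let $\rho_0>1$. When $\rho\ge\rho_0$, Lemma 1 with Bessel's inequality gives
$$\Gamma=k\theta^2<\tfrac\pi2\rho^2\le\rho^{\,2+\ln(\pi/2)/\ln\rho_0}.$$
For general $k$, take $\rho_0=\rho_k$ and use (C) for smaller $\rho$. For large $k$, take $\rho_0=k^{1/100}$ and use (B). ∎

In parts 1 and 2 the depth bound is $\ln n/\ln(k\theta^p)-O(1)$, whose leading term is strictly larger than that of (1).

### B. A matching construction

Let $r$ be the largest integer with $r+\lceil\log_2r\rceil\le k$. The *address function* has $\ell$ address digits in base $r$, each encoded by $\lceil\log_2r\rceil$ bits, and $r^\ell$ data variables. It returns the addressed data variable.

**Theorem 4.** Let $\delta>(1-m_\infty)/2$. For every $n$, some address function with at least $n$ variables is computed with error $\delta$ by a formula of depth at most
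$$\frac{\ln k}{\ln r}\cdot\frac{\ln n}{p\ln\rho}+O(1).$$

*Proof.* Take $\ell=\lceil\log_rn\rceil$. One gate can read a digit directly from the leaves and select one of $r$ other inputs. A tree of such gates, of depth $\ell$, has output mean $\theta^\ell$ times the correct value.

Now repeatedly take the noisy majority of $k$ copies of the formula built so far. Each layer maps the amplitude $u$ to $\Phi(u)\ge\rho u(1-ku^2)$.

Choose $u_0\in(0,m_\infty)$ with $\rho(1-ku_0^2)\ge\sqrt\rho$. Below $u_0$ the amplitudes grow geometrically, so the product of the factors $1-ku^2$ is bounded below by a positive constant. Thus $u_0$ is reached within $\ell\ln(1/\theta)/\ln\rho+O(1)$ layers. A bounded number of further layers reaches $1-2\delta$. The total depth is $\ell\ln\mu/\ln\rho+O(1)$, as claimed. ∎

Let $D(n)$ be the least depth of a formula that computes, with such an error $\delta$, some function depending on at least $n$ variables. Since $\ln k/\ln r=1+O(1/k)$, Theorems 3 and 4 give the following.

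**Corollary 5.** For odd $k\to\infty$,
$$D(n)=\big(1+O(1/k)\big)\frac{\ln n}{\ln(k\theta^p)}+O(1)$$
uniformly in $1<\rho\le k^{1/100}$. With $O(1/\ln k)$ in place of $O(1/k)$, this holds for all $0<\epsilon<\epsilon^*$. The uniformity refers to the coefficient of $\ln n$.

For example, let $k\theta^2=c>\pi/2$ stay fixed as $k\to\infty$. The optimal coefficient of $\ln n$ then tends to $1/\ln(2c/\pi)$, whereas (1) gives $1/\ln c$.

For $k=3$ the coefficient lies between $1/(2.71\ln\rho)$ and $1/(1.70\ln\rho)$, with $\rho=3\theta/2$. At $\epsilon=0.16$ the two theorems place it between $18.6$ and $29.6$, while (1) gives about $3.1$.

### C. Critical behavior

The same divergence occurs for all functions with shallow noiseless formulae. The upper bound below follows the compute-and-restore scheme of [6,7], keeping track of the restoration time.

**Theorem 6.** Fix $k$. Let $\epsilon<\epsilon^*$ be close enough to $\epsilon^*$, and let $(1-m_\infty)/2<\delta<1/2$. Suppose a function depends on $n$ variables and has a noiseless formula of depth $d_0$ built from two-input AND and OR gates on literals. Its least noisy depth $d$ satisfies
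$$\frac{c_k\ln n}{\epsilon^*-\epsilon}-O(1)\le d\le\frac{C_k\,d_0}{\epsilon^*-\epsilon}+O(1),$$
where $c_k,C_k>0$ depend only on $k$.

*Proof.* The lower bound is Theorem 3(3).

For the upper bound, expand $\Phi(u)=\rho u[1-(k-1)u^2/6+O(u^4)]$. This shows that $m_\infty^2$ is of order $\rho-1$. In the variable $z=u/m_\infty\le2$ the map becomes
$$z\mapsto z\big[1+(\rho-1)(1-z^2)+O((\rho-1)^2)\big].$$
Since $\Phi$ is increasing and fixes $m_\infty$, a number $O_k(1/(\rho-1))$ of majority layers maps $[1/(9\mu),2]$ into $[3/4,5/4]$.

Call a formula *good* if, on every input, its mean has the correct sign and its modulus has $z\in[3/4,5/4]$. Literals and constants become good after $O(1)$ majority layers.

Feed three good formulae to a three-input majority gate. The output mean is $\theta(m_1+m_2+m_3-m_1m_2m_3)/2$. For small $m_\infty$ it has the correct sign and $z\in[1/(9\mu),2]$, so restoration makes it good again. AND and OR are three-input majorities with one constant argument. Induction on $d_0$, followed by $O(1)$ final layers, completes the proof. ∎

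For parity, AND and majority [12] one has $d_0=O(\ln n)$. Their depth per unit of $\ln n$ therefore diverges with critical exponent exactly one.

## VI. Discussion

The rate $\ln\rho$ arises in [10] from the linear stability of one random ensemble. We have shown that it limits all formulae, whatever their gates and wiring. The exponent $p$ balances two operations: selecting one of about $k$ inputs weakens a signal by the factor $\theta$, and a majority layer strengthens it by the factor $\rho$.

Several questions remain. The upper and lower bounds differ by the factor $\ln k/\ln r$, so the exact coefficient at fixed $k$ is not determined. We expect $P=p$ to be valid for all odd $k$ and all noise levels, but have proved it only in cases (A) and (B). The constant in (C), and the value of $k$ from which (B) applies, come from compactness and are not explicit. Finally, Lemma 1 needs independent gate inputs, so it does not improve (1) for circuits.

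## Appendix A: Three-input gates

Let $q=p/(p-1)=\log_23$ and $\psi(m)=(1-m^2)^{1/q}$. We have $3^{1/p}=\mu$ and $\psi(y)\le\psi(\theta y)$. By Hölder's inequality, (2) follows from
$$\sum_jv_j|b_j|^q\le1-y^2.\tag{A1}$$

It suffices to check threshold functions. Indeed, the Hölder dual form of (A1) bounds the correlation of $f$ with a centered linear form by a multiple of $\psi(y)$. At fixed $y$ this correlation is maximized by a mixture of two threshold functions, and $\psi$ is concave.

Up to negations, a nonconstant threshold function of three variables is either majority or a read-once composition of two-input AND and OR gates. Inequality (A1) is invariant under negations. By the chain rule it is also preserved under read-once composition. Two gates remain.

**AND.** Let $w_j=\Pr(x_j=1)$. Since $q\ge3/2$, (A1) follows from
$$(1-w_1)\sqrt{w_2}+(1-w_2)\sqrt{w_1}=(\sqrt{w_1}+\sqrt{w_2})(1-\sqrt{w_1w_2})\le1-w_1w_2 .$$

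**Majority.** For $\{i,j,l\}=\{1,2,3\}$ we have $b_j=(1-u_j)/2$ with $u_j=m_im_l$. Put $E_0=v_1v_2v_3$ and $E_1=\sum_jm_j^2v_iv_l$. Parseval's identity gives
$$1-y^2=\sum_jv_jb_j^2+\tfrac14(E_0+E_1).$$

For $b=(1-u)/2\in[0,1]$ we claim that
$$b^q\le b^2+\tfrac1{12}\big[1-u^2+|u|(1-|u|)\big].$$
Equality holds at $b=0,\frac12,1$. On each half-interval the right side has second derivative $2/3$ in $b$, while the left side has second derivative at least $q(q-1)>2/3$. The claim follows by convexity.

Finally,
$$1-u_j^2=v_iv_l+m_i^2v_l+m_l^2v_i,\qquad |u_j|(1-|u_j|)\le\tfrac12(m_i^2v_l+m_l^2v_i).$$
Hence $\sum_jv_j(b_j^q-b_j^2)\le(3E_0+2E_1+E_1)/12$, which proves (A1). ∎

## Appendix B: Large fan-in

We use three standard results.

- **Erdős [15].** A sum of $N$ independent fair signs with weights at least $\tau$ lies in a given open interval of length $2\tau$ with probability at most $2^{-N}\binom{N}{\lfloor N/2\rfloor}\le\sqrt{2/(\pi N)}$.
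- **Hoeffding [16].** The expectation of a convex function of a sum of independent spins does not decrease when all their means are replaced by the average mean.
- **Mean central limit theorem [17].** Let $L=\sum X_j$ be a sum of independent centered variables, with variance $\sigma^2$, and let $g$ be a standard Gaussian. Then $|\mathbb E\varphi(L)-\mathbb E\varphi(\sigma g)|\le\sigma^{-2}\sum\mathbb E|X_j|^3$ for every 1-Lipschitz $\varphi$.

We also need
$$\mathbb E|\sigma g+z|\le\sqrt{(2/\pi)\sigma^2+z^2},\quad\text{strictly if }\sigma z\ne0.\tag{B1}$$
To see this, put $t=|z|/\sigma$. The left side equals $\sigma\sqrt{2/\pi}\,e^{-t^2/2}+|z|\Pr(|g|<t)$. Enclosing a square in a disc gives $\Pr(|g|<t)^2<1-e^{-t^2}$ for $t>0$, and Cauchy–Schwarz gives (B1).

### 1. Reduction

Take $\psi(m)=1-m^2/(2\theta^2)$, and write $m_j=\theta t_j$ with $|t_j|\le1$. Note that $\theta=O(k^{-0.49})$. Negate inputs so that $b_j\ge0$, and normalize $\sum s_j^p=k=\mu^p$. Define
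$$a_j=\frac{s_j(1-t_j^2/2)}{v_j},\qquad X_j=a_j(x_j-m_j),\qquad L=\sum_jX_j .$$
For $\theta\le1/3$ we have $s_j\ge a_j(1+t_j^2/3)$. The left side of (2) is $\mathbb E[fL]$.

It suffices to prove
$$\mathbb E|L+\lambda|\le\mu+\frac{\lambda^2}{2\mu}\qquad\text{for }|\lambda|\le\mu.\tag{B2}$$
Indeed, taking $\lambda=\mu y$ gives $\mathbb E[fL]\le\mathbb E|L+\lambda|-\mu y^2\le\mu(1-y^2/2)$, which is (2).

Suppose that (B2) fails along a sequence $k\to\infty$. Order the weights so that $a_1\ge a_2\ge\cdots$.

### 2. Two possible limits

Pass to a subsequence on which every $a_j/\mu$ has a limit $u_j$, $\lambda/\mu\to\lambda_0$, and $\operatorname{Var}(L/\mu)\to\sum u_j^2+(\pi/2)\sigma^2$. By Lindeberg's theorem, $L/\mu$ converges in law to $H+\sqrt{\pi/2}\,\sigma g$. Here $H=\sum u_j\xi_j$, and the $\xi_j$ are fair signs, independent of each other and of $g$. Absolute first moments converge because the variances are bounded.

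For each fixed $J$, Hölder's inequality gives
$$\sum_{j>J}(a_j/\mu)^2\le\frac{k}{\mu^2}\Big(1-\sum_{j\le J}(a_j/\mu)^p\Big)^{2/p}.$$
Since $p\to2$ and $k/\mu^2\to\pi/2$, it follows that $\sum u_j^2+\sigma^2\le1$. By (B1) and Jensen's inequality,
$$\lim\frac{\mathbb E|L+\lambda|}{\mu}\le\mathbb E\sqrt{(H+\lambda_0)^2+\sigma^2}\le\sqrt{1+\lambda_0^2}\le1+\frac{\lambda_0^2}2 .$$

Failure of (B2) forces equality throughout. Thus $\lambda_0=0$, $\sum u_j^2+\sigma^2=1$, $\sigma u_1=0$, and $H^2$ is constant. The last condition allows at most one nonzero $u_j$. So $(u_1,\sigma)$ is either $(1,0)$ or $(0,1)$.

### 3. One dominant input

Suppose $u_1=1$. Write $s_1=\mu(1-\zeta)$, where $0\le\zeta\to0$, and let $R=L-X_1$. Hölder's inequality gives $\sum_{j\ge2}a_j^2\le k(p\zeta)^{2/p}$. Hence $\mathbb ER^4=O(\mu^4\zeta^{4/p})=o(\mu^4\zeta)$.

For large $k$ we have $x_1X_1\ge\mu/2$. Therefore $|X_1+z|\le x_1(X_1+z)+16z^4/\mu^3$ for all real $z$. Taking $z=R+\lambda$ yields
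$$\mathbb E|L+\lambda|\le s_1(1-t_1^2/2)+\theta t_1\lambda+\frac{16\,\mathbb E(R+\lambda)^4}{\mu^3}\le\mu(1-\zeta)+o(\mu\zeta)+o(\lambda^2/\mu).$$
The last step uses $\theta t_1\lambda-s_1t_1^2/2\le\theta^2\lambda^2/(2s_1)$ and $\lambda/\mu\to0$. So (B2) holds, a contradiction.

### 4. Many small inputs

We now have $a_1=o(\mu)$ and $\operatorname{Var}L\sim k$. Define $\eta$, which is of order $1/\ln k$, by $5\eta=1/2-1/p$.

Bernoulli's inequality gives $(a^p-1)/p\ge(a^2-1)/2+5\eta(a-1)^2$ for $a\ge0$. Also $s_j^p\ge a_j^p(1+pt_j^2/3)$. Treating $a\le1/2$ and $a>1/2$ separately shows that $4\eta(a-1)^2+a^pt^2/3\ge\eta t^2$ for $|t|\le1$ and large $k$. Together these give
$$a_j^2+2\eta\big[(a_j-1)^2+t_j^2\big]\le1+\tfrac2p(s_j^p-1).$$

If $a_j>k^{1/4}$, then $a_j^{p-2}\ge\sqrt{k/\mu^2}>1.24$. For such $j$ the right side is at least $1.2a_j^2$, so we may add $a_j^2/10$ on the left. Averaging over $j$ gives
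$$\overline{a^2}+2\eta Z+\frac{T}{10}\le1,\qquad Z=\overline{(a-1)^2+t^2},\quad T=\overline{a^2\,\mathbf 1\{a>k^{1/4}\}}.\tag{B3}$$

We have $\sum\mathbb E|X_j|^3\le\sum a_j^3\le k(k^{1/4}+a_1T)$. The mean central limit theorem, (B1), (B3) and $\mu^2>2k/\pi$ now yield
$$\mathbb E|L+\lambda|\le\mu+\frac{\lambda^2}{2\mu}-\mu\Big(\eta Z+\frac T{20}\Big)+O(k^{1/4}+a_1T).$$
Since $a_1=o(\mu)$, failure of (B2) implies $Z=O(k^{-1/4}\ln k)$. In particular $Z\le k^{-1/5}$ for large $k$.

### 5. Equalizing the weights

The Gaussian approximation is too coarse in this last range, so we compare with equal weights directly. Let $V=\overline{(a-\bar a)^2}\le Z$ and $\tau=1-k^{-1/20}$. Then $\tau\le\bar a\le1$, and all but at most $k^{9/10}$ weights are at least $\tau$.

Define $h_\tau(z)=|z|$ for $|z|\ge\tau$, and $h_\tau(z)=(\tau^2+z^2)/(2\tau)$ otherwise. This function dominates $|z|$ and is nondecreasing in $\tau$. Put $F(a)=\mathbb Eh_\tau(L+\lambda)$.

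Repeatedly transfer weight at unit speed from some $a_i>\bar a$ to some $a_j<\bar a$, until one of the two reaches $\bar a$. Every weight moves monotonically to $\bar a$, so weights that start at or above $\tau$ stay there.

At any point of this path put $R=L+\lambda-a_ix_i-a_jx_j$, which is independent of $x_i$ and $x_j$. Each spin can be generated as a fair sign with probability $1-\theta$, and as a sign of mean $t_l$ otherwise. Except with probability $O(1/k)$, the sum $R$ then contains at least $k-2k^{9/10}$ fair signs of weight at least $\tau$. Erdős's bound gives
$$\sup_z\Pr(|R+z|<\tau)\le\big(1+O(k^{-1/10})\big)\mu/k.\tag{B4}$$
Thus $G(z)=\mathbb Eh_\tau'(R+z)$ is nondecreasing, with Lipschitz constant at most $\kappa=(1+O(k^{-1/20}))\mu/k$.

Write $G_{\pm\pm}=G(\pm a_i\pm a_j)$, and set
$$A=G_{++}-G_{--},\quad B=G_{+-}-G_{-+},\quad C=G_{++}+G_{--}-G_{+-}-G_{-+}.$$
Averaging over $x_i$ and $x_j$ gives
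$$\partial_iF=\tfrac{v_i}4(A+B+m_jC),\qquad \partial_jF=\tfrac{v_j}4(A-B+m_iC).$$
We have $|A|\le2\kappa(a_i+a_j)$, $|B|\le2\kappa(a_i-a_j)$ and $|C|\le2\kappa a_j$, with $a_j\le1$. Consequently
$$\partial_iF-\partial_jF\le\kappa(1+\theta^2)(a_i-a_j)+2\kappa(|m_i|+|m_j|).$$

Along the path, $\sum a_l^2$ decreases at rate $2(a_i-a_j)$, by $kV$ in total. Weight $l$ travels the distance $|a_l-\bar a|$. Integration and Cauchy–Schwarz give
$$F(a)-F(\bar a,\dots,\bar a)\le\kappa k\big[(1+\theta^2)V/2+2\theta Z\big]\le\mu\big[V/2+O(k^{-1/20})Z\big].\tag{B5}$$

### 6. Equal weights

Put $m=\overline{m_j}$ and $\lambda'=\lambda/\bar a$. Let $S$ be a sum of $k$ independent spins of mean $m$. Hoeffding's theorem and $\tau\le\bar a$ give
$$F(\bar a,\dots,\bar a)\le\bar a\,\mathbb Eh_1(S-km+\lambda').$$

Since $S$ is odd, $h_1(S)=|S|$ and $h_1'(S)=\operatorname{sgn}S$. Moreover $\mathbb E|S|=(1-m^2)M'(m)+kmM(m)$. The bound (B4) also holds for $S$, with $\tau=1$. Taylor's theorem therefore yields
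$$\mathbb Eh_1(S-km+\lambda')\le\mu(1-m^2)^{(k+1)/2}+\lambda'M(m)+\big(1+O(k^{-1/10})\big)\frac{\mu}{2k}(km-\lambda')^2 .$$

Here $km^2\le k\theta^2Z\le2k^{1/50}Z=O(k^{-1/10})$. We also have
$$(1-m^2)^{(k+1)/2}\le1-\tfrac12km^2+O(k^2m^4),\qquad M(m)=\mu m\big(1+O(km^2)\big).$$
The leading terms in $km^2$ and in $\lambda'm$ cancel. Using $2|\lambda'm|\le km^2+\lambda'^2/k$, what remains is at most
$$\mu\Big[1+\frac{\lambda'^2}{2k}+O(k^{-1/10})\Big(km^2+\frac{\lambda'^2}{k}\Big)\Big].$$

Combining this with (B5) gives
$$\mathbb E|L+\lambda|\le\mu\big[\bar a+V/2+O(k^{-1/20})Z\big]+(1+o(1))\frac{\mu\lambda^2}{2k}.$$
By (B3), $\bar a+V/2\le(1+\overline{a^2})/2\le1-\eta Z$. Since $\eta\gg k^{-1/20}$ and $\mu^2/k\to2/\pi<1$, inequality (B2) holds for large $k$. This contradiction proves (B). ∎

## Appendix C: Arbitrary odd fan-in

Fix $k$ and $\theta_1\in(1/\mu,1)$, and let $m\in[-\theta_1,\theta_1]^k$. Call $(f,m)$ *extremal* if $m=0$ and $f$ is majority with some inputs possibly negated. We prove three estimates and then combine them. In the first two, inputs are negated so that $b_j\ge0$.

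### 1. A quadratic weight

*We have $\sum v_j|b_j|\le\mu$, with equality only at extremal points.*

With $S=\sum x_j$, the sum equals $\mathbb E[f(S-\mathbb ES)]\le\mathbb E|S-\mathbb ES|$. By Hoeffding's theorem and de Moivre's formula for the binomial mean deviation, this is at most
$$4\nu\binom k\nu w^\nu(1-w)^{k+1-\nu},\qquad w=\frac{1+\bar m}2,\quad\nu=\lfloor kw\rfloor+1.$$
For fixed $\nu$, the maximum $J_\nu$ of this expression over $w$ is attained at $w=\nu/(k+1)$, and
$$\frac{J_{\nu+1}}{J_\nu}=\frac{(1+1/\nu)^{\nu+1}}{(1+1/(k-\nu))^{k-\nu+1}}.$$
The function $(1+1/x)^{x+1}$ is strictly decreasing. So the unique overall maximum is at $\nu=(k+1)/2$ and $w=1/2$, where the value is $\mu$.

Equality thus requires $\bar m=0$. Replacing two unequal means by their average strictly increases $\mathbb E|S|$, because the other $k-2$ spins sum to $\pm1$ with positive probability. Hence equality requires $m=0$, and then $f=\operatorname{sgn}S$.

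### 2. A linear weight

*We have $\sum(1-|m_j|)|b_j|\le\mu-|y|$. Equality requires some $j$ with $m_j=0$ and $b_j\ne0$.*

We simulate biased inputs by symmetric ones, an idea used in [6,7]. Let $z_j$ be independent fair spins. Independently for each $j$, set $x_j=\operatorname{sgn}m_j$ with probability $|m_j|$, and $x_j=z_j$ otherwise. Put $\tilde f(z)=\mathbb E[f\mid z]$, and choose $\sigma=\pm1$ with $\sigma y=|y|$. Then
$$\sum_j(1-|m_j|)b_j+|y|=\mathbb E\Big[\tilde f(z)\Big(\sum z_j+\sigma\Big)\Big]\le\mathbb E\Big|\sum z_j+\sigma\Big|=\mu .$$

Under equality, $\tilde f=\operatorname{sgn}(\sum z_j+\sigma)$ wherever this sum is nonzero. So $\tilde f$ is monotone and not constant.

Suppose that $b_j=0$ whenever $m_j=0$. By monotonicity, $\tilde f$ does not depend on these coordinates. Neither does $f$, since $f\mapsto\tilde f$ is invertible coordinate by coordinate. We may therefore assume that all $m_j\ne0$.

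Given $z_j^*=-\operatorname{sgn}m_j$ for all $j$, the vector $x$ has full support. Hence $|\tilde f(z^*)|<1$, and so $\sum z_j^*+\sigma=0$. As $k\ge3$, there are $i,j$ with $z_i^*=-1$ and $z_j^*=1$. Flipping $z_i^*$ shows that $f=1$ whenever $x_i=1$. Flipping $z_j^*$ shows that $f=-1$ whenever $x_j=-1$. These conclusions are incompatible.

### 3. Near an extremal point

Let $f$ be majority, $\beta=\mu/k$, and let $|m|$ be the Euclidean norm. The expansion of $M$ shows that the Fourier coefficients of $f$ of degrees one and three are $\beta$ and $-\beta/(k-2)$. Therefore
$$\sum_jv_jb_j=\beta\Big[k-\tfrac12\Big(\sum m_j\Big)^2-\tfrac12|m|^2\Big]+O(|m|^4),\qquad y=\beta\sum m_j+O(|m|^3).$$
Each $v_jb_j$ equals $\beta+O(|m|^2)$. Their root mean square thus exceeds their average by only $O(|m|^4)$.

If $\rho^2\le3/2$, then $k\theta^2\beta^2=\rho^2/k\le1/2$. On a fixed neighborhood $U$ of the extremal points we obtain
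$$\|(v_jb_j)_j\|_2\le\beta(1-\theta^2y^2),\quad\text{strictly unless }m=0.\tag{C1}$$

### 4. Combining the estimates

By the first estimate and compactness, $\sum v_j|b_j|<\mu(1-\xi^2)$ outside $U$, for some $\xi\in(0,1)$. Define
$$\psi(m)=(1-|m|)\big(1+\min(|m|,\xi)\big)=\min\big\{1-m^2,\ (1+\xi)(1-|m|)\big\}.$$
We claim that at every non-extremal point
$$\sum_j\psi(m_j)|b_j|<\mu\,\psi(y/\mu).\tag{C2}$$

If $|y|/\mu\le\xi$, the right side is $\mu(1-y^2/\mu^2)$. Inside $U$ the claim follows from (C1) with $\theta=1/\mu$. Outside $U$ it follows from the choice of $\xi$.

If $|y|/\mu>\xi$, the right side is $(1+\xi)(\mu-|y|)$, and the second estimate applies. Strictness follows from its equality condition, because $\psi(0)<1+\xi$.

Now choose a smaller open neighborhood $U'$ of the extremal points on which $|y|\le\xi$. On $U'$, (C1) gives
$$\|(\psi(m_j)b_j)_j\|_Q\le\beta\,\psi(\theta y)\tag{C3}$$
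for all $1\le Q\le2$ and $\rho^2\le3/2$.

There are finitely many gates, so the complement of $U'$ is compact. On it, (C2) says that (C3) is strict at $(Q,\theta)=(1,1/\mu)$. By continuity, (C3) holds everywhere for some $Q>1$ and all $\theta$ in an interval $[1/\mu,\theta_2]$ with $1/\mu<\theta_2\le\theta_1$. Hölder's inequality gives (2) with $\Lambda=\mu$ and $P=Q/(Q-1)$. This proves (C), with $\rho_k=\theta_2\mu$. ∎
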